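# Ribbon surfaces, state solids and Murasugi sums in the 4-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karimi, Kim, Kindred, Miller and Naylor proved that every ribbon 2-knot bounds a Murasugi sum of spun trivial Möbius bands. We prove that a knotted surface bounds such a sum if and only if it is ribbon and has Euler characteristic 2. We also give a necessary and sufficient condition for a state of a broken surface diagram to yield a state solid, and we extend their theorem on essential Murasugi sums from $\pi_1$ to $\pi_2$. These results answer six of their questions.

## 1. Introduction

We work in the smooth category. A *knotted surface* is a closed surface $K\subset S^4$, possibly disconnected or nonorientable. A *spanning solid* for $K$ is a compact 3-manifold in $S^4$ with boundary $K$. We call $K$ *ribbon* if it is obtained from a trivial link of 2-spheres by surgery along disjoint embedded 1-handles, which need not respect orientations.

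A solid $M$ is a *Murasugi sum* $M_1*M_2$ if $S^4$ is the union of two 4-balls $B_1,B_2$ along a 3-sphere $Q$ such that:

- $M_i=M\cap B_i$, and $U=M\cap Q$ is a 3-ball;
- the surfaces $C_i=U\cap\partial M_i$ cover $\partial U$ and meet exactly in their common boundary.

A *spun solid* is the spin of a connected spanning surface in $S^3$ about a point of its boundary. We write $Y_1$ for the spin of the Möbius band that spans the unknot.

### Previous results

The best results I know are the following three from [KKKMN].

1. Every ribbon 2-knot bounds a Murasugi sum of copies of $Y_1$ (Theorem 5.6). Questions 5.10–5.12 ask which other surfaces do. No obstruction beyond the Euler characteristic and the normal Euler number is given.
2. Theorems 4.14 and 4.16 decide which states of a diagram yield all-up, all-down or up-down state solids. For general state solids they give a condition that is necessary but not sufficient. Questions 4.19 and 4.20 ask when state solids exist.
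3. A Murasugi sum of $\pi_1$-essential solids is $\pi_1$-essential (Theorem 7.3). Question 7.19 asks about $\pi_2$.

Earlier, Carter and Saito [CS2] constructed Seifert solids from diagrams of oriented surfaces. Joseph, Meier, Miller and Zupan [JMMZ] constructed spanning solids from tri-plane diagrams. Item 3 is the analogue of classical theorems of Gabai [Ga] and Ozawa [Oz]; see [Ki] for recent work in that dimension.

We strengthen all three results.

### New results

**Theorem A.** For a knotted surface $K$, the following are equivalent.

1. $K$ is ribbon and $\chi(K)=2$.
2. $K$ has a diagram without triple or branch points, one of whose states is a single 2-sphere.
3. $K$ bounds an iterated Murasugi sum of copies of $Y_1$.
4. $K$ bounds an iterated Murasugi sum of arbitrary spun solids.

Thus Theorem 5.6 of [KKKMN] has a converse, and it extends to disconnected and nonorientable surfaces.

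The terms in the next theorem are defined in §3. Choosing a smoothing along a double edge $e$ of a diagram is the same as directing $e$. We write $e^+,e^-\subset K$ for its upper and lower lifts, and $\epsilon(b)=\pm1$ for the sign of a branch point $b$. A *stacking* of a state is a finite combinatorial datum that determines numbers $k_e\in\{0,1,2\}$.

**Theorem B.** Let $X$ be a state of a diagram $D$ of $K$.

(a) $X$ yields a state solid if and only if some stacking satisfies the following equality of 0-chains in $K$:
$$\partial\sum_e\big((1-k_e)e^++k_e\,e^-\big)=-\sum_b\epsilon(b)\,b.\tag{1}$$

(b) $X$ yields an all-up state solid if and only if $\partial\sum e^+=-\sum\epsilon(b)b$. It yields an all-down one if and only if $\partial\sum e^-=-\sum\epsilon(b)b$.

(c) Let $\Gamma^+\subset K$ be the graph formed by the edges $e^+$. Some state of $D$ yields an all-up state solid if and only if, for every set $A$ of vertices of $\Gamma^+$, at least $\big|\sum_{b\in A}\epsilon(b)\big|$ edges have exactly one end in $A$.

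(d) $K$ has a diagram with a state solid if and only if every component of $K$ has normal Euler number zero.

(e) There is a diagram of a connected surface that has no state solid, although all its diagrammatic connected summands have normal Euler number zero.

Parts (d) and (e) answer Questions 4.20 and 4.19. General layerings are described only informally in [KKKMN], and part (a) is proved for the precise version given in §3.1. Parts (b)–(e) do not depend on that choice.

A spanning solid $M$ for $K$ is *$\pi_2$-injective* if $\pi_2(\operatorname{int}M)\to\pi_2(S^4\setminus K)$ is injective.

**Theorem C.** If connected solids $M_1,M_2$ are $\pi_1$-essential and $\pi_2$-injective, then so is every Murasugi sum $M_1*M_2$. No orientability is assumed. The conclusion about $\pi_2$ can fail if the hypothesis on $\pi_1$ is dropped, or if one sums along a solid torus instead of a ball.

This answers both parts of Question 7.19.

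## 2. Proof of Theorem A

### 2.1. Totally ribbon solids

We count the empty surface as ribbon. A split union of ribbon surfaces is ribbon. We also need the following standard fact.

**Lemma 2.1.** If compressing a knotted surface $F$ gives a ribbon surface $F'$, then $F$ is ribbon.

*Proof.* The surface $F$ is obtained from $F'$ by surgery along a 1-handle. Fix a ribbon presentation of $F'$. Shrink the new handle to a thin neighbourhood of its core, and slide its ends off the old tubes. The core now meets the old solid handles in finitely many interior points. Slide these points along the old handles and out through their end disks, whose interiors miss $F'$. This gives a ribbon presentation of $F$. ∎

Call a solid *totally ribbon* if every closed surface in its interior is ribbon in $S^4$. The boundary of such a solid is ribbon, since it can be pushed into the interior. Detecting ribbon knots through their Seifert solids goes back to Yanagawa [Ya].

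We use the innermost circle argument in the following form. If $\Delta$ is a family of disjoint properly embedded disks in $M$, then any closed surface in $\operatorname{int}M$ can be compressed within $M$ until it misses $\Delta$.

**Proposition 2.2.** A Murasugi sum of totally ribbon solids is totally ribbon.

*Proof.* The circles $C_1\cap C_2$ lie in $\partial M$ and bound disjoint properly embedded disks $\Delta\subset U$. These disks are also properly embedded in $M$. Each component of $U\setminus\Delta$ meets $\partial U$ in exactly one component of $\operatorname{int}C_1$ or of $\operatorname{int}C_2$.

The closure of $M_i\setminus U$ meets $U$ in $C_{3-i}$. Let $M_i'\subset M_i$ be the union of $M_i\setminus U$ with the components of $U\setminus\Delta$ that meet $\operatorname{int}C_{3-i}$. Then $M\setminus\Delta$ is the topological disjoint union of $M_1'$ and $M_2'$.

Let $F\subset\operatorname{int}M$ be a closed surface. Compress it off $\Delta$. The result is $F_1\sqcup F_2$, where $F_i\subset M_i'$ is a closed surface. Since $F_i$ misses $\partial M$ and $C_i$, it lies in $\operatorname{int}M_i$ and is therefore ribbon.

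The surfaces $F_1\subset B_1$ and $F_2\subset B_2$ are disjoint, so a small isotopy pushes them into the interiors of these balls. Hence $F_1\sqcup F_2$ is a split union and is ribbon. By Lemma 2.1, so is $F$. ∎

**Lemma 2.3.** A spun solid $M$ is totally ribbon and has $\chi(M)=1$.

*Proof.* We first recall why the spin of a tangle of arcs in the upper half-space is ribbon. From each local minimum of the height, drop a vertical segment to the boundary plane. Generically these segments miss the rest of the tangle, and their spins are compressing disks. Compressing gives the spin of a tangle in which each arc has one maximum and no other critical point. That tangle is trivial, so its spin is a trivial link. Now apply Lemma 2.1.

The solid $M$ is the spin of a connected surface $G\subset B^3$ that meets $\partial B^3$ in an arc $J$. The surface $G$ is a collar of $J$ with bands attached. Extend the cores of the bands across the collar to disjoint arcs $a_1,\dots,a_n$ ending on $J$, and let $\Sigma_i$ be the sphere obtained by spinning $a_i$.

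Take arcs across the collar between consecutive band ends. Their spins are disks that cut $M$ into the products $\Sigma_i\times I$. (If $n=0$, then $M$ is a ball.)

Compress a closed surface in $\operatorname{int}M$ off these disks. The pieces are simply connected, so by the loop theorem it compresses further to a union of spheres. Each sphere either bounds a ball in its piece or is parallel to some $\Sigma_i$. Working from the innermost outwards, the spheres of the first kind are split unknotted components. Those of the second kind are together isotopic to the spin of a tangle of parallel copies of the $a_i$. So the union of spheres is ribbon, and Lemma 2.1 applies.

Finally, $M$ has a circle action with fixed set $J$, so $\chi(M)=\chi(J)=1$. ∎

**(4)⇒(1).** By induction, an iterated sum $M$ of spun solids is totally ribbon. It has $\chi(M)=1$, because $\chi(M_1*M_2)=\chi(M_1)+\chi(M_2)-1$. Hence $\partial M$ is ribbon and $\chi(\partial M)=2\chi(M)=2$.

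### 2.2. Constructing a spherical state

**(1)⇒(2).** Since $\chi(K)=2$, a ribbon presentation of $K$ has $n+1$ spheres $O=O_0\cup\dots\cup O_n$ and $n$ handles, for some $n$. Work in $S^3\times\mathbb R$, with the $O_i$ bounding disjoint round balls in $S^3\times0$.

Arrange that the cores of the handles leave $O$ horizontally. By general position they project to disjoint embedded arcs $\alpha_1,\dots,\alpha_n\subset S^3$ transverse to $O$. The points of $\alpha_i\cap O$ divide $\alpha_i$ into *segments*. We make two adjustments.

First, we arrange that each handle projects to an embedded solid tube around its arc. A thin handle with a given core is determined by a field of 2-planes in the rank-3 normal bundle of the core, tangent to $O$ at the ends. Since $\pi_1(\mathbb{RP}^2)=\mathbb Z/2$, there are two such fields up to homotopy. They are distinguished by whether the handle respects the orientation of $O$ (compare [Bo1]).

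The horizontal field respects this orientation exactly when both ends of $\alpha_i$ leave $O$ outwards, or both leave inwards. Rotating one end of the handle through an angle $\pi$ about $O$ changes the side on which that end leaves. After doing this if necessary, we can make the plane field horizontal.

Second, we arrange that $\alpha_i$ has a segment $s_i$ running from $O_0$ to $O_i$. Lift a short subarc of the core to positive height. Pull a finger from it, at positive height, across the ball bounded by $O_0$ and then directly into the ball bounded by $O_i$. This is a homotopy of the core in the complement of $O$, fixed near its ends. In dimension four, general position makes it an isotopy of the system of cores.

The resulting diagram has one double circle for each interior point of an $\alpha_i$ that lies on $O$, and no other singularities. Such a circle bounds a small disk in $O$. A smoothing there joins the tube on one side to the rest of $O$, and caps the tube on the other side with the small disk. The two smoothings correspond to the two choices of side.

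At every such point of $\alpha_i$, join the side facing $s_i$ to $O$ and cap the other side. The tube around $s_i$ is then joined to $O$ at both ends. The tube around any other segment is joined to $O$ at one end and capped at the other, so it merely replaces a disk of $O$ by a disk. The state therefore consists of $n+1$ spheres, with one tube from $O_0$ to each other $O_i$. It is a 2-sphere.

**(2)⇒(3).** This is [KKKMN, Proposition 5.5]. It states that if a diagram without triple or branch points has a state that is a 2-sphere, then the state solid is a Murasugi sum of two solids, each an iterated Murasugi sum of copies of $Y_1$ along 1-striped balls.

**(3)⇒(4)** is immediate. This proves Theorem A. ∎

The special form of sum in the step (2)⇒(3) lies between conditions (2) and (3), so it is equivalent to them too. This answers all three parts of Question 5.11 of [KKKMN].

**Corollary 2.4.** Every arborescent knotted surface in the sense of [KKKMN] is ribbon. Neither the 2-twist-spun trefoil nor the link of [KKKMN, Example 5.9] bounds a Murasugi sum of spun solids.

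This answers Questions 5.12 and 5.10.

*Proof.* Arborescent solids are iterated Murasugi sums of spun annuli and spun Möbius bands. The 2-twist-spun trefoil is well known not to be ribbon; see for example [Sa2].

The link of Example 5.9 contains tori $T_1,T_2$ whose projections are unknotted tori. They meet in two $(1,1)$-curves, and $T_1$ is the lower sheet along exactly one of them. We use the Rokhlin quadratic form $q$ of $T_1$, as in [Bo2, Ka].

If the link were ribbon, the belt circle $c$ of some handle would be nonseparating in $T_1$. Its cocore is a framed disk whose interior misses the link. Hence $q(c)=0$, and $c$ links $T_2$ evenly. The second condition says that $c$ meets a $(1,1)$-curve evenly, so $c\equiv(1,1)\pmod 2$. But $q(1,1)=1$ on the standard torus, a contradiction. ∎

## 3. Proof of Theorem B

### 3.1. Definitions

Let $K\subset S^3\times\mathbb R$ project generically to a diagram $D\subset S^3$. The *vertices* of $D$ are its triple and branch points. Its *edges* are the remaining arcs and circles of double points.

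Choose small balls $B_v$ about the vertices. Put $S_v=\partial B_v$ and $Z=S^3\setminus\bigcup\operatorname{int}B_v$. Over $B_v$, the surface $K$ is a trivial system of one or three disks. Its boundary $L_v$ is an unlink with a classical diagram on $S_v$, which we coorient outwards. At a branch point $b$ this diagram has one crossing, and $\epsilon(b)$ is its sign. The sum of these signs over a component of $K$ is, up to a sign convention, its normal Euler number [CS1].

A direction of an edge coorients a transverse disk, in which we see a classical crossing. Reversing the direction exchanges the $A$- and $B$-smoothings. Given a smoothing, *direct the edge so that the smoothing is of type $A$*. For checkerboard smoothings, compare Satoh's orientation of double edges [Sa1].

For a crossing $c$ on $S_v$, put $\sigma_c=1$ if it is $A$-smoothed and $\sigma_c=-1$ otherwise. Thus $\sigma_c=1$ exactly when the edge points away from $v$.

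Smooth all the edges, and cap the resulting circles on each $S_v$ with disjoint disks in $B_v$. This gives a closed surface $X\subset S^3$, with components $X_i$. It is a *state* if two circles arise at each branch point. Equivalently, positive branch points are sources and negative ones are sinks.

Record each smoothed edge $e$ by a *strip* $A_e\subset Z$. This is an interval bundle over $e\cap Z$ whose fibres meet $X$ exactly in their two ends, called the *feet*.

A *layering* assigns to each $X_i$ one of its two closed sides $R_i\subset S^3$ and a function $h_i:R_i\cap Z\to\mathbb R$ vanishing on $X_i$. We require that:

- the graphs of the $h_i$, called *caps*, are disjoint;
- $h_i\ne0$ on $(A_e\cap R_i)\setminus X_i$ for every $e$.

The layering is *all-up* if every $h_i$ is positive off $X_i$, and *all-down* if every $h_i$ is negative off $X_i$. Both kinds always exist: choose the $R_i$ to miss a fixed point, so that they are nested or disjoint.

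Thicken the fibres of each strip to thin half-twisted crossing bands. Together with the caps they form a 3-manifold $M_0\subset Z\times\mathbb R$. After a vertical isotopy of $K$, its boundary consists of the part of $K$ over $Z$ and surfaces $F_v\subset S_v\times\mathbb R$ with $\partial F_v=L_v$. A *state solid* is a spanning solid for $K$ that agrees over $Z$ with such an $M_0$.

At a foot on $X_i$ of a strip lying in $R_i$, the cap folds back either over or under the band. Let $k_e\in\{0,1,2\}$ be the number of feet of a fibre of $A_e$ at which the cap folds back **under** the band.

A *stacking* consists of a side $R_i$ for each $X_i$, a total order on the $X_i$, and a set of *marked* strips, subject to two rules.

- A marked strip has both feet on one component $X_i$ and lies in $R_i$.
- If a strip joins $X_j$ to $X_l$ and lies in $R_i$, then $X_i$ is not strictly between $X_j$ and $X_l$ in the order.

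For a stacking, define
$$k_e=\begin{cases}2&\text{if }A_e\text{ is marked},\\ 1&\text{if }A_e\text{ joins components }X_j<X_l\text{ and lies in }R_j,\\ 0&\text{otherwise.}\end{cases}$$

**Lemma 3.1.** Layerings and stackings give the same vectors $(k_e)$.

*Proof.* Given a stacking, choose real numbers $t_i$ in the given order. Choose a function $g:Z\to\mathbb R$ that equals $t_i$ on $X_i$ and is strictly monotone across each strip joining distinct components. On the interior of a strip with both feet on $X_i$, let $g$ be slightly greater than $t_i$ if the strip is marked, and slightly less otherwise. Then $h_i=t_i-g$ defines a layering, by the second rule, and it has the stated numbers $k_e$.

Conversely, take a layering. The components of $S^3\setminus X$ are the vertices of a tree whose edges are the $X_i$, and each $R_i$ corresponds to a subtree. Each component of $B_v\setminus X$ meets $S_v$ in a connected set, so each component of $S^3\setminus X$ meets $Z$ in a connected set. Therefore $R_i\cap R_j\cap Z$ is connected or empty. When it is nonempty, one of the two caps lies below the other throughout.

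This relation has no directed cycle. The intersection graph of subtrees of a tree is chordal, so a shortest directed cycle would be a triangle. Three pairwise intersecting subtrees have a common vertex, and over that region the three caps are linearly ordered.

Extend the relation to a total order, with lower caps first. If a strip in $R_i$ has a foot on $X_j$ with $j\ne i$, then $h_i$ is negative on the strip exactly when $X_i<X_j$. This gives the second rule, and the stated $k_e$ for strips joining distinct components. Finally, mark the strips in $R_i$ that have both feet on $X_i$ and on whose interior $h_i<0$. ∎

### 3.2. Boundary slopes

For a component $L$ of $L_v$, let $L'$ be its push-off into $F_v$. The *slope* of $L$ is $s(L)=\operatorname{lk}(L,L')$.

The manifold $M_0$ extends to a state solid if and only if all these slopes vanish; this is [KKKMN, Observation 4.13]. Indeed, a collar of $K$ in a state solid extends the framing of $L$ over the disk that $L$ bounds, which forces $s(L)=0$. The converse is [JMMZ, Proposition 3.2(1)]: if a surface $F\subset S^3$ spans an unlink with all slopes zero, then $F$ and a trivial disk system together bound a 3-manifold in $B^4$. Its proof compresses $F$ to disks and spheres, so $F$ may have sphere components.

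The next lemma computes every slope. Let $w(L)$ be the writhe of $L$, and write $k_c=k_e$ when the crossing $c$ lies on the edge $e$.

**Lemma 3.2.** For any layering,
$$s(L)=w(L)-\sum_{L\text{ over at }c}\sigma_c(1-k_c)-\sum_{L\text{ under at }c}\sigma_ck_c.\tag{2}$$
For an all-down layering we also have
$$s(L)=w(L)-\sum_{L\text{ under at }c}\sigma_c.\tag{3}$$

*Proof.* We add the signs of the crossings at which $L'$ passes under $L$. Away from the crossings of the diagram, the projections of $L$ and $L'$ run side by side. Near a crossing $c$, let $o$ and $u$ be the over- and understrand, with push-offs $o'$ and $u'$. There are three kinds of contribution.

*Different strands.* The arc $u'$ passes once under $o$, while $o'$ passes over $u$. Summed over the self-crossings of $L$, this contributes $w(L)$.

*The half twist.* Here $o'$ passes once under $o$, with some sign $\tau_c$, and $u'$ passes once over $u$. The sign $\tau_c$ depends only on $\sigma_c$. To find it, take the one-crossing unknot diagram of writhe $\sigma_c$. Its two-circle smoothing has type $\sigma_c$ and gives a spanning disk with no folds. Hence $0=\sigma_c+\tau_c$.

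*The folds.* If the cap does not fold back at a foot, there are no further crossings there. If it does, each of $o'$ and $u'$ crosses its own strand once more, near a corner of the band. These two crossings have opposite signs, because reflection in the vertical plane through the core of the band exchanges the two corners.

When the cap folds over the band, neither crossing counts. When it folds under, both count. In that case $o'$ passes under $o$ at the fold and back under $o$ at the half twist, and these two signs are opposite. So the fold contributes $-\tau_c$ to $o$ and $+\tau_c$ to $u$.

Apart from the writhe, $o$ therefore receives $\tau_c(1-k_c)$ and $u$ receives $\tau_ck_c$. This is (2).

For (3), count instead the crossings at which $L'$ passes over $L$. Different strands again give $w(L)$. In the half twist, $u'$ passes over $u$ with sign $\tau_c$, as one sees by rotating the band through $\pi$ about its core. No cap folds over a band, so there is nothing else to count. ∎

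### 3.3. Completion of the proof

**(a)** Let $x\in K$ be a preimage of a vertex $v$, and let $L$ be the component of $L_v$ that encircles $x$. By (2), the coefficient of $x$ on the left of (1) is $s(L)-w(L)$. Its coefficient on the right is $-w(L)$, since $w(L)$ is $\epsilon(b)$ at a branch point $b$ and is $0$ at a triple point. Thus (1) holds exactly when all slopes vanish. Now apply Lemma 3.1.

Adding the coefficients of (1) at the three preimages of a triple point shows that three edges enter it and three leave it. This weaker condition allows twenty local patterns, and it is the necessary condition of [KKKMN, Theorem 4.16(4)].

**(b)** An all-up layering has $k_e=0$ for all $e$. For an all-down layering, argue in the same way using (3). Lemma 3.2 applies equally to the all-up and all-down surfaces that [KKKMN] use near a triple point, so the same criterion holds with their conventions.

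**(c)** In $\Gamma^+$, a branch point has degree 1. The top preimage of a triple point has degree 4, and the middle preimage has degree 2. By (b), we need to direct $\Gamma^+$ so that the net outflow is $\epsilon(b)$ at each branch point $b$ and zero at all other vertices. Summing outflows over $A$ shows that the stated condition is necessary.

Conversely, suppose it holds. Taking $A$ to be all vertices shows that there are equally many positive and negative branch points. The max-flow min-cut theorem gives edge-disjoint paths that pair the positive ones with the negative ones. Direct these paths from positive to negative. The remaining graph has only even degrees, so it is a union of edge-disjoint cycles. Direct each cycle, and direct the circle edges arbitrarily.

**(d)** A spanning solid gives a nowhere-zero normal vector field on every component of $K$, so the condition is necessary.

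Conversely, Carter and Saito [CS1] proved that two branch points of opposite sign on the same component can be cancelled by an isotopy. If every component has normal Euler number zero, then $K$ has a diagram without branch points. The condition in (c) holds trivially for that diagram.

**(e)** Fix a round 2-sphere $\Pi\subset S^3$. On one side place two standard cross-cap diagrams of the projective plane, each with two positive branch points. On the other side place two with negative branch points. Add two round spheres whose circle of intersection crosses $\Pi$ twice.

Next add embedded spheres that miss $\Pi$, until the part of the diagram on each side of $\Pi$ is connected. Each added sphere is lifted to a new height above everything already present.

If the singular set is disconnected, two of its components are now joined by an arc in a sheet that misses $\Pi$. Adding a chain of small overlapping round spheres centred on this arc merges the two components and creates no new one. Repeat until the singular set is connected. Finally, make the surface connected by adding thin tubes in complementary regions of the diagram. These create no singularities.

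A diagrammatic connected-sum sphere misses the singular set. So in any decomposition one summand contains all eight branch points, and every summand has normal Euler number zero.

Suppose there were a state solid. The net outflow would be zero at each triple point and $\epsilon(b)$ at each branch point $b$. The net flow across $\Pi$ would then be 4. But the double edges cross $\Pi$ only twice. ∎

**Remark 3.3.** By (b), a state yields both an all-up and an all-down solid exactly when the directions pass straight through every triple point along each of its three double lines. There are eight such local patterns, which agrees with the count following Theorem 4.16 of [KKKMN]. Part (1) of that theorem, as printed, excludes triple points altogether, and it should be replaced by this condition.

## 4. Proof of Theorem C

### 4.1. Reformulation

Let $M$ be a connected spanning solid for $K$, and let $E$ be $S^4$ cut along $M$. Then $\partial E$ contains a copy of $K$, and $N=\partial E\setminus K$ double covers $\operatorname{int}M$. A *wall* is a component of the preimage of $N$ in the universal cover $\widetilde E$.

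By [KKKMN, Definition 7.1], $M$ is *$\pi_1$-essential* if every loop in $\partial E$ that is null-homotopic in $E$ either crosses $K$ at least twice or is trivial in $\pi_1(M)$. A loop that crosses $K$ once reverses orientation in $M$, so it is nontrivial there. The definition is therefore equivalent to the following two conditions.

- **(E1)** Every wall is simply connected.
- **(E2)** At every point of the preimage of $K$, the two local sides in $\partial\widetilde E$ belong to different walls.

Given (E1), the solid $M$ is $\pi_2$-injective if and only if the following holds.

- **(E3)** $H_2(W)\to H_2(\widetilde E)$ is injective for every wall $W$.

Indeed, by the Hurewicz theorem, (E3) says that $N\to E$ is $\pi_2$-injective. This is necessary, since $N\to\operatorname{int}M\to S^4\setminus K$ factors through $E\setminus K\simeq E$.

Conversely, by (E1) the universal cover of $S^4\setminus K$ consists of copies of the universal cover of $E\setminus K$, glued along walls in the pattern of a tree. These walls are the lifts of $\operatorname{int}M$. By (E3) and Mayer–Vietoris, attaching one more copy to a finite subtree of copies is injective on $H_2$. So each wall injects on $H_2$ into the whole cover.

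Assume now that $M_1$ and $M_2$ satisfy (E1)–(E3). We prove all three conditions for $M=M_1*M_2$. We may assume that $C_1$ and $C_2$ are nonempty, since otherwise $M$ is one of the summands.

### 4.2. Gates and pieces

Let $V$ be the 3-ball $\overline{Q\setminus U}$. Define $K_i,E_i,N_i$ for $M_i$ as above, and identify $E_i$ with $B_i$ cut along $M_i$. Then $E=E_1\cup_VE_2$. One of the two copies of $U$ in $\partial E_i$ is $V$; call the other $U_i$. We have
$$V\cap U_i=V\cap K_i=C_i,\qquad N\cap E_i=(N_i\setminus\operatorname{int}V)\cup\operatorname{int}C_i.$$

The cover $\widetilde E$ is built on a tree $T$. Its vertex spaces $\widetilde E_v$ are universal covers of $E_1$ or $E_2$, and its edge spaces $V_e$ are lifts of $V$. Put $\mathcal V=\bigcup V_e$.

Fix a wall $W$ of $\widetilde E$. Call the components of $W\cap\mathcal V$ *gates*. They are lifts of components of $\operatorname{int}C_1$ and $\operatorname{int}C_2$, so they are noncompact connected surfaces. They cut $W$ into *pieces*, each lying over one vertex of $T$. Direct a gate that covers part of $C_i$ **away from** the side that covers $E_i$.

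Let $P$ be a piece over $v$. With its outgoing gates removed, $P$ is a component of $\Omega\setminus\bigcup\operatorname{int}V_e$ for a unique wall $\Omega=\Omega(P)$ of $\widetilde E_v$. We need three facts about a gate $G\subset V_e$ of $P$.

- **(F1)** $G$ is incoming if and only if $\operatorname{int}V_e\subset\Omega(P)$. An incoming gate misses the preimage of $K_i$, so the wall continues through it. An outgoing gate lies in that preimage, with $P$ on one side and $V_e$ on the other, so (E2) for $M_i$ applies.
- **(F2)** An incoming gate separates $\Omega(P)$. It is a properly embedded connected surface in a simply connected 3-manifold.
- **(F3)** An outgoing gate is null-homotopic in $P$. It lies on the boundary of a lift of the ball $U_i$ whose interior is in $P$.

**Lemma 4.1.** Suppose a path in $W$, transverse to the gates, leaves $\widetilde E_v$ through a gate $G\subset V_e$ and next meets $V_e$ in a gate $G'$. Then either $G=G'$, or both gates point to $v$.

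*Proof.* We use induction on the number of gate crossings between $G$ and $G'$. Let $w$ be the other end of $e$. Between $G$ and $G'$, the path lies in $\widetilde E_w$ except for shorter excursions through balls $V_f$ with $f\ne e$.

By induction, each such excursion either returns through the same gate, or leaves and returns through gates pointing to $w$. In the first case, replace it by a path in the piece that it left. In the second case, replace it by a path through $\operatorname{int}V_f$. By (F1), we obtain a path in a single wall $\Omega$ of $\widetilde E_w$. It avoids $V_e$ and runs from a point beside $G$ to a point beside $G'$.

If $\operatorname{int}V_e\not\subset\Omega$, then both gates point to $v$, by (F1). Otherwise both point to $w$, and we can close the path through $\operatorname{int}V_e$ to a loop in $\Omega$. If $G\ne G'$, this loop crosses $G$ exactly once, contradicting (F2). ∎

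By Lemma 4.1 and (F1), all pieces of $W$ over a vertex $v$ determine the same wall, which we call $\Omega_v$. By (F1) again, all gates of $W$ in a given $V_e$ point the same way.

### 4.3. Verifying the conditions

**(E2).** The condition is locally constant along the preimage of $K$, so it suffices to check it at points outside $\mathcal V$. Such a point lies in some $\widetilde E_v$. If both of its sides were in $W$, then both would be in $\Omega_v$. This contradicts (E2) for the summand.

**(E1).** The graph with the pieces as vertices and the gates as edges is a tree. Otherwise some loop in $W$ crosses a gate $G\subset V_e$ exactly once. Traverse the loop so that it crosses $G$ in the direction of $G$. Its next meeting with $V_e$ then contradicts Lemma 4.1.

So $\pi_1(W)$ is generated by conjugates of the images of the groups $\pi_1(P)$. By (F2) and van Kampen's theorem, the trivial group $\pi_1(\Omega(P))$ surjects onto the quotient of $\pi_1(P)$ by the normal closure of the loops in its incoming gates. Those loops therefore normally generate $\pi_1(P)$. They are trivial in $W$, by (F3) applied to the neighbouring pieces. Hence $\pi_1(W)=1$.

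**(E3).** Let $0\ne z\in H_2(W)$. Gates have $H_2=0$, so the map
$$H_2(W)\longrightarrow H_2(W,W\cap\mathcal V)=\bigoplus_PH_2(P,\partial P)$$
is injective. Write $(z_P)$ for the image of $z$. On a gate between pieces $P$ and $P'$, the classes $\partial z_P$ and $\partial z_{P'}$ sum to zero.

Let $S$ be the finite nonempty set of vertices of $T$ over which some $z_P$ is nonzero. The gates direct edges of the tree $T$ consistently, and a tree has no directed cycle. So there is a vertex $v\in S$ from which no gate points to another vertex of $S$.

For each piece $P$ over $v$, the class $\partial z_P$ therefore vanishes on every outgoing gate. Let $\partial_{\rm in}P$ be the union of the incoming gates. By the exact sequence of the triple, $z_P$ lifts to a class $z'_P\in H_2(P,\partial_{\rm in}P)$. Take $z_P'=0$ when $z_P=0$.

By excision, these groups are distinct direct summands of $H_2(\Omega_v,\Omega_v\cap\mathcal V)$. Hence $z'=\sum z'_P$ is a nonzero element of that group.

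All components of $\Omega_v\cap\mathcal V$ and of $\widetilde E_v\cap\mathcal V$ are contractible. So (E3) for the summand gives an injection
$$H_2(\Omega_v,\Omega_v\cap\mathcal V)\cong H_2(\Omega_v)\hookrightarrow H_2(\widetilde E_v)\cong H_2(\widetilde E_v,\widetilde E_v\cap\mathcal V).$$
The image of $z'$ is the $v$-component of the image of $z$ in
$$H_2(\widetilde E,\mathcal V)=\bigoplus_uH_2(\widetilde E_u,\widetilde E_u\cap\mathcal V).$$
Thus $z$ is nonzero in $H_2(\widetilde E)$. This proves the first assertion of Theorem C.

### 4.4. Sharpness

*The hypothesis on $\pi_1$ is needed.* Let $M_1$ be a standard solid torus in $S^3\subset S^4$. It is $\pi_2$-injective because $\pi_2(M_1)=0$. Let $M_2$ be the fibre of the spun trefoil, a punctured $\#^2(S^1\times S^2)$. It is $\pi_2$-injective because it is a fibre.

Their boundary sum $M$ is a Murasugi sum. Let $g$ generate $\pi_1(M_1)$, and take $0\ne s\in\pi_2(M_2)$. Since $M\simeq S^1\vee M_2$, we have $gs-s\ne0$ in $\pi_2(M)$. But $g$ is trivial in $\pi_1(S^4\setminus\partial M)$, because the core of $M_1$ bounds a disk pushed off $S^3$. So $gs-s$ maps to zero.

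*The ball cannot be replaced by a solid torus.* Take the standard $M=S^2\times I\subset S^3=Q$. Let $U\subset M$ be a solid torus around the equatorial annulus, meeting $\partial M$ in the two equators. Push the northern component of $M\setminus U$ into $B_1$ and the southern one into $B_2$.

This exhibits $M$ as a generalized Murasugi sum, in the sense of [KKKMN, Definition 7.5], of two 3-balls. Both are $\pi_1$-essential and $\pi_2$-injective. However, the middle sphere of the standard $M$ bounds a ball whose interior is pushed off $S^3$, and this ball misses $\partial M$. So $M$ is not $\pi_2$-injective. ∎
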